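# Statistically Elastic Multi-soliton Collisions of the Vector Nonlinear Schrödinger Equation of Manakov Type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Collisions of $N$ bright or dark-bright solitons of the vector nonlinear Schrödinger (**NLS**) equation are studied when the incoming polarizations are independent random variables. We find all distributions for which the outgoing polarizations are again independent. The result holds for every $N$ and any number of components, with no assumption on densities or supports. If every polarization is random, independence survives exactly when the collision preserves the joint distribution. On each subspace that they share, the solitons then follow complex Bingham laws with a common matrix parameter. The only other solutions involve deterministic groups and an explicit two-valued family.

PACS number(s): 42.65.Tg, 02.30.Ik, 02.50.Cw

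## 1. Introduction

The Manakov equation governs polarized pulses in optical fibers. Its solitons keep their velocities and total intensities in a collision, but their polarizations rotate.$^{1,2}$ Polarizations that were launched independently therefore tend to arrive correlated, which is a source of crosstalk between channels.$^{3}$

We consider the system

$$
iq_x+q_{tt}+Uq=0,\qquad i(q_0)_x+(q_0)_{tt}+Uq_0=0,\qquad U=2\left(\rho^2-|q_0|^2+\sigma|q|^2\right), \tag{1.1}
$$

where $x$ is distance, $t$ is time, and $q\in\mathbb C^m$ with $m\ge2$. The *bright* case is $\sigma=1$, $\rho=0$, $q_0=0$. The *dark-bright* case is $\sigma=-1$, $\rho>0$, with $|q_0|\to\rho$ as $|t|\to\infty$.

In Ref. 4, Zen and Elim treated the two-component equation by the Zakharov-Shabat (**ZS**) scheme.$^{5}$ They associated elastic collisions with proportional polarization vectors and proposed an extension to $m$ components. Their $N$-soliton expression is a sum of one-soliton terms, whereas the exact solutions have determinant form.$^{6}$ It is now known that an $N$-soliton collision factorizes into pair collisions, given by a Yang-Baxter map.$^{7,8}$ Polarization changes of dark-bright solitons have also been computed and observed.$^{9}$

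Less is known for random polarizations. For equal amplitudes the pair map defines an integrable lattice model, which has invariant product measures of exponential form.$^{10}$ The converse problem asks for *all* independent inputs with independent outputs. It goes back to the Kac-Bernstein theorem, and Sasada and Uozumi raised it for Yang-Baxter maps.$^{11}$ Characterizations have since been obtained for maps of two positive numbers and of two positive definite matrices.$^{12}$ To our knowledge the problem was open for polarizations, even for two solitons in two components.

We solve it here for all $N$ and $m$. For $m=2$ the main consequence is the following. Suppose that one soliton can take at least three polarization states. Then the outgoing polarizations are independent if and only if all incoming Stokes vectors $\mathbf n_j$ have densities proportional to $\exp(\eta_j\,\mathbf b\cdot\mathbf n_j)$, for a single vector $\mathbf b$. For bright solitons, $\eta_j$ is the amplitude.

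Section 2 derives the known solutions and collision law from the **ZS** scheme, in a form that covers both cases. Section 3 proves the classification, which is stated in full after Step 6. Section 4 discusses its scope.

## 2. ZS Scheme for the Vector NLS Equation of Manakov Type

Let $N\ge2$. Choose nonzero vectors $c_j\in\mathbb C^m$ and numbers $k_j$ with $\operatorname{Re}k_j>0$ and $\operatorname{Im}k_1<\dots<\operatorname{Im}k_N$. In the dark-bright case we also require $|k_j|<\rho$. Put

$$
p_j=\sigma\left(k_j-\rho^2/k_j\right)=\eta_j+i\xi_j,\qquad \eta_j>0. \tag{2.1}
$$

We assume throughout that

$$
\xi_1,\dots,\xi_N\ \text{are distinct}. \tag{2.2}
$$

This is automatic for bright solitons and generic for dark-bright ones.

The functions $h_j(s)=c_je^{-\bar p_js}$ in $L^2((0,\infty);\mathbb C^m)$ have the positive definite Gram matrix $\Gamma_{jl}=c_j^\dagger c_l/(p_j+\bar p_l)$. Let $\psi$ be the column with entries $\psi_j=\exp(k_jt+ik_j^2x)$, and let $k=\operatorname{diag}(k_j)$. For the kernel $F(t,s)=\psi^\dagger(s)\Gamma^{-1}\psi(t)$, the Marchenko equation

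$$
\mathcal K(t,s)+F(t,s)+\int_{-\infty}^t\mathcal K(t,r)F(r,s)\,dr=0
$$

is solved by $\mathcal K(t,s)=-\psi^\dagger(s)\phi(t)$, where

$$
G\phi=\psi,\qquad G_{jl}=\Gamma_{jl}+\frac{\psi_j\bar\psi_l}{k_j+\bar k_l}. \tag{2.3}
$$

Since $G>0$, the functions

$$
q=\sum_jc_j\phi_j,\qquad q_0=\rho\left(1-\psi^\dagger\bar k^{-1}\phi\right),\qquad U=2(\psi^\dagger\phi)_t \tag{2.4}
$$

are smooth. We have $G_t=\psi\psi^\dagger$ and $iG_x+G_{tt}=2\psi\psi_t^\dagger$. Applying $i\partial_x+\partial_t^2$ to eq. (2.3) therefore gives $i\phi_x+\phi_{tt}+U\phi=0$, and the same equation follows for $q$ and $q_0$. Eq. (2.3) also gives

$$
\tfrac12U=\phi^\dagger(k\Gamma+\Gamma\bar k)\phi,\qquad \rho^2-|q_0|^2=\rho^2\phi^\dagger(k^{-1}\Gamma+\Gamma\bar k^{-1})\phi .
$$

By eq. (2.1) the difference of these expressions is $\sigma|q|^2$. Hence eq. (2.4) solves eq. (1.1).

To follow soliton $j$, fix $t-2x\operatorname{Im}k_j$ and let $x\to\mp\infty$. Let $\mathcal I$ and $\mathcal J$ be the sets of indices for which $|\psi_l|$ tends to $0$ and to $\infty$. In eq. (2.3), divide each row $l\in\mathcal J$ by $\psi_l$ and use $\bar\psi_l\phi_l$ as the unknown. Elimination in the limiting system gives

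$$
q=\frac{a\psi_j\,h_j^{\mathcal I}(0)}{\|h_j^{\mathcal I}\|^2+|a\psi_j|^2/(2\operatorname{Re}k_j)}+o(1),\qquad a=\prod_{l\in\mathcal J}\frac{k_j-k_l}{k_j+\bar k_l}. \tag{2.5}
$$

Here $h_j^{\mathcal I}$ is the component of $h_j$ orthogonal to all $h_l$ with $l\in\mathcal I$.

For *any* ordering of the solitons, we define the polarization $P_j$ as the orthogonal projector onto $h_j^{\mathcal I}(0)$, where $\mathcal I$ is the set of predecessors of $j$. By eq. (2.5), the ordering $(1,\dots,N)$ gives the incoming polarizations and $(N,\dots,1)$ gives the outgoing ones.

On the span of the $h_j$, let $D=-d/ds$ and $\epsilon h=h(0)$. Then $D+D^\dagger=\epsilon^\dagger\epsilon$. In the Gram-Schmidt basis of an ordering, $D$ is upper triangular with diagonal entries $\bar p_j$. If $v_j$ are the boundary values of this basis, then $|v_j|^2=2\eta_j$, and the entries above the diagonal are $v_j^\dagger v_l$. Expanding the triangular resolvent, we get the classical factorization$^{13}$

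$$
I-\epsilon(iz+D)^{-1}\epsilon^\dagger=\prod_j\left(I-\frac{2\eta_jP_j}{iz+\bar p_j}\right).
$$

Thus the ordered product

$$
T(z)=\prod_jL_j(z),\qquad L_j=z-A_j,\quad A_j=\xi_j+iX_j,\quad X_j=\eta_j(I-2P_j), \tag{2.6}
$$

is the same for all orderings, and so is $S=\sum_jX_j$. The linear map $c_j\mapsto h_j^{\mathcal I}(0)$ is injective, so every $N$-tuple of incoming polarizations occurs.

Exchanging two neighbours, say $1$ and $2$, changes only their own polarizations. We call this a *meeting*. It obeys

$$
(z-A_1)(z-A_2)=(z-\tilde A_2)(z-\tilde A_1). \tag{2.7}
$$

We will also need eq. (2.7) for general matrices $A_1,A_2$ with disjoint spectra, where $\tilde A_j$ has the spectrum of $A_j$. The matrix $R=\tilde A_1-A_2$ satisfies $A_1R-RA_2=R^2$. Its kernel is invariant under $A_2$, which agrees there with $\tilde A_1$, so the kernel is trivial. Hence $Y=R^{-1}$ is the unique solution of

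$$
YA_1-A_2Y=I, \tag{2.8a}
$$

and

$$
\tilde A_1=A_2+Y^{-1}=YA_1Y^{-1},\qquad \tilde A_2=A_1-Y^{-1}=Y^{-1}A_2Y. \tag{2.8b}
$$

Conversely, eq. (2.8b) solves eq. (2.7) whenever the solution of eq. (2.8a) is invertible.

A meeting is therefore a unitarily equivariant function of $(P_1,P_2)$ that leaves commuting pairs unchanged. It preserves $\eta_1P_1+\eta_2P_2$, and hence both $\operatorname{tr}P_1P_2$ and the span of the two lines.

Finally, put $\lambda_j=\xi_j+i\eta_j$ and evaluate eq. (2.7) at $z=\lambda_2$. This shows that the line of soliton 2 is multiplied by

$$
I+(\beta-1)P_1,\qquad \beta=\frac{\lambda_2-\bar\lambda_1}{\lambda_2-\lambda_1},\qquad |\beta|>1,\quad \beta\notin\mathbb R. \tag{2.9}
$$

The adjoint equation at $z=\lambda_1$ gives a rule of the same form for soliton 1.

## 3. Bright and Dark Multi-Soliton Collisions with Random Polarizations

We now keep the $k_j$ constant and let the incoming polarizations be independent, with arbitrary Borel laws $\mu_j$. We identify a projector with its line and write $\mathbb P(V)$ for the set of lines in $V$. A soliton is *fixed* if its law is a point mass. An ordering is *independent* if its $N$ polarizations are independent.

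For a Hermitian matrix $B$, the complex Bingham law$^{14}$ is

$$
\gamma_{V,B}(dP)\propto e^{\operatorname{tr}BP}\,dP,
$$

where $dP$ is the unitarily invariant measure on $\mathbb P(V)$. It is a point mass if $\dim V=1$.

We first describe three kinds of groups of solitons that stay independent.

**(E) Equilibrium groups.** There are mutually orthogonal subspaces $W_j$ and $V_r$, and one Hermitian matrix $B$, such that every member $j$ has the law

$$
\mu_j=\mu_j^0+\sum_r\alpha_{jr}\,\gamma_{V_r,\,\eta_jB}. \tag{3.1}
$$

Here $\alpha_{jr}\ge0$, and $\mu_j^0$ is an arbitrary, possibly zero, measure on $\mathbb P(W_j)$.

Every meeting preserves the product of these laws. Indeed, a unitarily invariant measure on $\mathbb P(V)^2$ is determined by the law of $\operatorname{tr}P_1P_2$, so $dP_1\,dP_2$ is preserved. The weight $\exp\operatorname{tr}B(\eta_1P_1+\eta_2P_2)$ is also preserved, and orthogonal pairs do not change.

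**(F) Fixed groups.** All members are fixed.

**(T) Two-valued groups.** One member $j$ takes two values $P\neq P^\circ$, which span a plane $V$. The other $n-1\geq1$ members are fixed and lie in $V$. When $j$ is moved from its incoming place to either end of the ordering, each partner must leave its meeting with a fixed polarization.

By eq. (2.9), this means that the partner is an eigenline of

$$
\big(I+(\beta-1)P^\circ\big)^{-1}\big(I+(\beta-1)P\big)\quad\text{on }V, \tag{3.2}
$$

where $P,P^\circ$ are the current values of $j$. This matrix has determinant $1$ and the nonreal trace $2+(\beta+\beta^{-1}-2)(1-\operatorname{tr}PP^\circ)$, so it has exactly two eigenlines. The difference $P-P^\circ$ survives the meeting because $S$ is conserved. Each two-valued law of $j$ therefore admits exactly $2^{n-1}$ choices of partners.

Recall that a polarization depends on the ordering only through the set of predecessors. The outgoing polarization of a partner can thus be found by moving $j$ to one end and then reordering the others. It is therefore fixed, and the group stays independent.

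Groups in mutually orthogonal subspaces do not affect one another, so any such union also stays independent. We now prove that there are no other solutions.

In Steps 1-5, $\pi$ and $\pi^*$ are two independent orderings. Two solitons, renamed $1$ and $2$, are neighbours in $\pi$ with $1$ first, and appear in the opposite order in $\pi^*$. Unstarred quantities, including the laws $\mu_1,\mu_2$, refer to $\pi$. We put $\delta=\xi_1-\xi_2\ne0$.

**Step 1. Exponential weights.** Give the space $\mathfrak h$ of Hermitian matrices the trace inner product and an orthonormal basis $E_\nu$. As in the Laplace transform method of Lukacs,$^{15}$ we reweight by the conserved sum:

$$
\mathbb E_H f=\mathbb E\big[fe^{\operatorname{tr}HS}\big]\big/\,\mathbb E\,e^{\operatorname{tr}HS},\qquad H\in\mathfrak h .
$$

Both orderings remain independent under $\mathbb E_H$. Let $K_j(H)=\log\mathbb E\,e^{\operatorname{tr}HX_j}$. The mean and covariance of $X_j$ are $M_j=\nabla K_j$ and $\Sigma_j=\nabla^2K_j$, and they are real analytic in $H$. Each $P\in\operatorname{supp}\mu_j$ is a limit of means $\mathbb E_HP_j$, as one sees by taking $H=-nP$ with $n\to\infty$.

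Let $S_0$ be a point of maximal norm in the support of $S$, and let $\mathcal B_n$ be the unit ball about $nS_0$. As $n\to\infty$, $S$ concentrates at $S_0$, uniformly for $H\in\mathcal B_n$. Its variance is the sum of the variances of the $X_j$, and also of the $X_j^*$. Along a subsequence, all $X_j$ and $X_j^*$ therefore concentrate at constants, uniformly on $\mathcal B_n$. We call this *the limit*.

Let $Y(H)$ solve eq. (2.8a) for the means $\mathcal A_j=\xi_j+iM_j$. Their spectra lie on different vertical lines, so $Y$ is real analytic on $\mathfrak h$. In the limit $Y$ is invertible, because the means then describe an actual meeting. Hence $\mathcal O=\{\det Y\ne0\}$ is dense and contains $\mathcal B_n$ for large $n$. On $\mathcal O$, eq. (2.8b) gives

$$
(z-\mathcal A_1)(z-\mathcal A_2)=(z-\tilde{\mathcal A}_2)(z-\tilde{\mathcal A}_1),\qquad
\tilde{\mathcal A}_1=\mathcal A_1+iC,\quad \tilde{\mathcal A}_2=\mathcal A_2-iC, \tag{3.3}
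$$

for some complex matrix $C(H)$. The identities that we prove below on $\mathcal B_n$ become real analytic after multiplication by a power of $|\det Y|^2$. They therefore extend to all of $\mathcal O$.

**Step 2. Isolating one pair.** For a matrix function $f$, let $f^\#(w)$ denote either $f(w)$ or $\overline{f(\bar w)}$. Both choices will be used. Define

$$
\hat L_j(z,w)=\mathbb E_H\big[L_j(z)\otimes L_j^\#(w)\big]=(z-\mathcal A_j)\otimes(w-\mathcal A_j^\#)+s_j, \tag{3.4a}
$$

where the covariance term is

$$
s_j=\sum_\nu\partial_\nu\mathcal A_j\otimes(iE_\nu)^\#. \tag{3.4b}
$$

For $j=1,2$, define $\Lambda_j$ and $\tilde s_j$ by the right-hand sides of eq. (3.4), with $\tilde{\mathcal A}_j$ in place of $\mathcal A_j$. We claim that

$$
\hat L_1\hat L_2=\Lambda_2\Lambda_1. \tag{3.5}
$$

Let $\mathcal E=\hat L_1\hat L_2-\Lambda_2\Lambda_1$. By eq. (3.3), $\mathcal E$ has degree at most one in each variable. Its coefficient of $w$ vanishes by the $H$-derivative of eq. (3.3). Hence $\mathcal E=\mathcal E_0+z\mathcal E_1$.

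Let $D_j$ be disjoint thin closed rectangles about the segments $[\bar\lambda_j,\lambda_j]$, symmetric about the real axis, and put $\mathcal D=D_1\cup D_2$. By independence, $\mathbb E_H[T(z)\otimes T^\#(w)]$ equals both the ordered product of the $\hat L_j$ and that of the $\hat L_j^*$. For large $n$, the factors with $j\ne1,2$ are invertible on $\mathcal D\times\mathcal D$, because their limits are. Solving for $\hat L_1\hat L_2$, we get

$$
\hat L_1\hat L_2=F_2F_1\quad\text{on }\mathcal D\times\mathcal D,
$$

where $F_j$ is $\hat L_j^*$ multiplied on both sides by invertible holomorphic matrices.

In the limit, $\tilde s_j\to0$ and $\Lambda_j\to\ell_j(z)\otimes\ell_j^\#(w)$, where $\ell_j=z-\lim\tilde{\mathcal A}_j$. Likewise $F_j\to f_j(z)\otimes f_j^\#(w)$, with $f_2f_1=\ell_2\ell_1$. On $\mathcal D$, both $f_j$ and $\ell_j$ are invertible away from $\lambda_j,\bar\lambda_j$. Thus $g=\ell_1f_1^{-1}=\ell_2^{-1}f_2$ is holomorphic and invertible on $\mathcal D$. We replace $F_1$ by $(g\otimes g^\#)F_1$ and $F_2$ by $F_2(g\otimes g^\#)^{-1}$. Then $F_j$ and $\Lambda_j$ have the same limit.

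Now consider the identity

$$
\Lambda_2^{-1}\mathcal E F_1^{-1}=\Lambda_2^{-1}F_2-\Lambda_1F_1^{-1}
$$

on the torus $\partial D_1\times\partial D_2$. For large $n$, the first term on the right extends holomorphically to $z\in D_1$, and the second to $w\in D_2$. On $\partial D_2\times\partial D_1$ the same holds with $z$ and $w$ exchanged. By Cauchy's theorem,

$$
\oint\!\!\oint\Lambda_2^{-1}(\mathcal E_0+z\mathcal E_1)F_1^{-1}\,dz\,dw=0\quad\text{on both tori}. \tag{3.6}
$$

This is a homogeneous linear system for $\mathcal E_0,\mathcal E_1$, and we examine its limit. Let $\mathsf l$ be left multiplication by $\tilde{\mathcal A}_2\otimes I$ and let $\mathsf r$ be right multiplication by $\tilde{\mathcal A}_1\otimes I$. Define $\mathsf l',\mathsf r'$ in the same way from $I\otimes\tilde{\mathcal A}_j^\#$. These four operators commute, and $\mathsf r-\mathsf l$ and $\mathsf r'-\mathsf l'$ are invertible by eq. (2.2). Up to a constant and the factor $(\mathsf r-\mathsf l)^{-1}(\mathsf r'-\mathsf l')^{-1}$, the two limiting integrals are

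$$
\mathcal E_0+\mathsf r\,\mathcal E_1\qquad\text{and}\qquad \mathcal E_0+\mathsf l\,\mathcal E_1 .
$$

They vanish together only if $\mathcal E_0=\mathcal E_1=0$. Injectivity is an open condition, so eq. (3.6) forces $\mathcal E=0$ on $\mathcal B_n$ for large $n$. This proves eq. (3.5) on $\mathcal O$.

**Step 3. The matrix $C$ is constant.** First let $\#$ be conjugation. Put $\omega=\sum_ae_a\otimes e_a$, where $e_a$ is the standard basis of $\mathbb C^m$. Since $X_j^2=\eta_j^2$,

$$
\hat L_j(z,z)\,\omega=d_j(z)\,\omega,\qquad d_j=(z-\xi_j)^2+\eta_j^2 .
$$

For $H\in\mathcal B_n$, the matrix $\Lambda_2(z,z)$ is invertible on $D_1$. By eq. (3.5), the quadratic polynomial $\Lambda_1(z,z)\omega$ vanishes at both zeros of $d_1$, so it equals $d_1\omega$. Its coefficient of $z$ gives $\tilde{\mathcal A}_1+\tilde{\mathcal A}_1^\dagger=2\xi_1$. Thus $C$ is Hermitian on $\mathcal O$.

By eq. (2.8b), the Hermitian matrices $\tilde M_1=M_1+C$ and $\tilde M_2=M_2-C$ have the spectra of $M_1$ and $M_2$. Hence $C$ and $Y^{-1}=\tilde{\mathcal A}_1-\mathcal A_2$ are bounded on the dense set $\mathcal O$. It follows that $\mathcal O=\mathfrak h$.

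Next let $\#$ be the identity. The left side of eq. (3.5) is unchanged if we exchange $z$ with $w$ and flip the tensor factors. So eq. (3.5) also holds with each $\tilde s_j$ flipped. Let $\tau_j$ be the difference between $\tilde s_j$ and its flip. Comparing the coefficients of $w$ gives $\tau_1+\tau_2=0$ and $(\mathsf r-\mathsf l)\tau_1=0$, so $\tau_j=0$. By eq. (3.4b), the vector fields $\tilde M_1$, $\tilde M_2$ and $C$ on $\mathfrak h$ have symmetric Jacobians.

The anti-Hermitian part of eq. (3.3) at $z=0$ reads

$$
2i\delta\,C=[M_1,M_2]+[\tilde M_1,\tilde M_2]. \tag{3.7}
$$

The commutator of two fields with symmetric Jacobians has zero divergence, because $\operatorname{tr}E_\nu[E_{\nu'},E_{\nu''}]$ is totally antisymmetric. Thus $C$ is free of both curl and divergence. Its components are bounded harmonic functions, and Liouville's theorem shows that $C$ is constant.

In particular $\tilde s_j=s_j$. Introduce the random matrices

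$$
Q=A_1A_2,\qquad \tilde Q=(A_2-iC)(A_1+iC),\qquad \Delta=Q-\tilde Q,\qquad \Xi=Q+\tilde Q .
$$

At $z=w=0$, eq. (3.3) and (3.5) say that $\mathbb E_HQ=\mathbb E_H\tilde Q$ and $\mathbb E_H[Q\otimes Q]=\mathbb E_H[\tilde Q\otimes\tilde Q]$ for all $H$. Put $S_{12}=X_1+X_2$. Uniqueness of the Laplace transform gives

$$
\mathbb E[\Delta\mid S_{12}]=0,\qquad \mathbb E[\Delta\otimes\Xi+\Xi\otimes\Delta\mid S_{12}]=0. \tag{3.8}
$$

**Step 4. The case $C\ne0$.** Support points are limits of means. So $X_1+C$ has the spectrum of $X_1$, and $X_2-C$ has that of $X_2$, throughout the supports. For each support line $P$, the matrix $C$ is therefore a multiple of the difference between $P$ and another rank one projector. Both supports thus lie in the plane $V=\operatorname{ran}C$, to which we restrict.

Represent traceless Hermitian matrices on $V$ by vectors in $\mathbb R^3$, using the Pauli matrices. Let $\mathbf c,\mathbf y_1,\mathbf y_2$ represent $C$, $Z_1=X_1+C/2$ and $Z_2=X_2-C/2$. The equalities of spectra say that $\mathbf y_j\perp\mathbf c$ and $|\mathbf y_j|^2=\eta_j^2-|\mathbf c|^2/4$. Hence $Z_j$ anticommutes with $C$, and $2\mathbf y_1\times\mathbf y_2=\kappa\,\mathbf c$ for a real random variable $\kappa$. Expanding $Q$ and $\tilde Q$, we find

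$$
\Delta=i\delta C-[Z_1,Z_2]=i(\delta-\kappa)C,\qquad \Xi=-2i\delta Z_1+(\text{a function of }S_{12}).
$$

Eq. (3.8) becomes

$$
\mathbb E[\delta-\kappa\mid S_{12}]=0,\qquad \mathbb E[(\delta-\kappa)\mathbf y_1\mid S_{12}]=0. \tag{3.9}
$$

If $\mathbf y_1+\mathbf y_2=0$ then $\kappa=0$, so this event has probability zero. For any other value of the sum, $\mathbf y_1$ lies on two distinct circles and takes at most two values. A signed measure on two points with zero mass and zero mean vanishes. Therefore $\kappa=\delta$ and $Q=\tilde Q$ almost surely. The meeting is then the translation

$$
(X_1,X_2)\mapsto(X_1+C,\;X_2-C), \tag{3.10}
$$

which preserves independence.

Moreover, $2\mathbf y_1\times\mathbf y_2=\delta\mathbf c\ne0$ on the product of the supports. If $\mathbf y_1$ takes two different values, then $\mathbf y_2$ is parallel to their difference, and this equation determines it uniquely. The equation then confines $\mathbf y_1$ to the intersection of a line and a circle. The same holds with the indices exchanged. So one soliton is fixed and the other takes at most two values. These two values cannot be orthogonal lines, because their vectors have the same nonzero component along $\mathbf c$.

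**Step 5. The case $C=0$.** We show that eq. (3.8) forces the pair to have the form (3.1). Now $\Delta=-[X_1,X_2]$, and $\Xi+2i\delta X_1$ is a function of $S_{12}$. Let $\operatorname{ad}_M=i[M,\cdot\,]$, an antisymmetric operator on $\mathfrak h$. The first part of eq. (3.8) gives $[M_1,M_2]=0$. The second gives $\operatorname{tr}(Z\operatorname{ad}_{M_2}\Sigma_1Z)=0$ for all $Z\in\mathfrak h$, and similarly with the indices exchanged. Hence, for all $H$,

$$
[M_1,M_2]=0,\qquad[\operatorname{ad}_{M_2},\Sigma_1]=0,\qquad[\operatorname{ad}_{M_1},\Sigma_2]=0. \tag{3.11}
$$

The range $\mathcal U_j$ of $\Sigma_j$ is spanned by the differences of support points of $\mu_j$, and does not depend on $H$. Write $\mathfrak s(V)$ for the traceless Hermitian matrices supported on $V$.

*Suppose first that $\mathcal U_1=\mathcal U_2=\mathfrak s(\mathbb C^m)$.* We replace $H$ and $M_j$ by their traceless parts. Both maps $H\mapsto M_j$ are then local diffeomorphisms. For a dense set of $H$, the $m(m-1)$ differences of eigenvalues of $M_2$ are distinct. At such $H$, the operator $\operatorname{ad}_{M_1}$ is a polynomial in $\operatorname{ad}_{M_2}$. By continuity, $\operatorname{ad}_{M_1}$ commutes with $\Sigma_1$ for all $H$.

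Invert $M=M_1(H)$ on a ball and put $\Phi(M)=i[M,H(M)]$. Its Jacobian

$$
-\operatorname{ad}_H+\operatorname{ad}_M\Sigma_1^{-1}
$$

is antisymmetric. So $\Phi$ is a Euclidean Killing field, that is, $\Phi(M)=\Phi_0+\Omega(M)$ with $\Omega$ linear and antisymmetric.

By its definition, $\Phi$ satisfies $\operatorname{tr}M\Phi=\operatorname{tr}M^2\Phi=0$. The first identity gives $\Phi_0=0$. After we set $\Omega(I)=0$, differentiation of the second gives

$$
\Omega(M^2)=M\,\Omega(M)+\Omega(M)\,M .
$$

A linear map of the full matrix algebra with this property is a derivation,$^{16}$ and every such derivation is inner. Thus $\Omega(M)=i[M,H_1]$ for a traceless Hermitian $H_1$. By analyticity,

$$
[\nabla K_1(H),\,H-H_1]=0\quad\text{for all }H. \tag{3.12}
$$

This says that $K_1(H_1+\cdot\,)$ is invariant under unitary conjugation. So $P_1$ is uniformly distributed under $\mathbb E_{H_1}$. In the same way, $P_2$ is uniform under some $\mathbb E_{H_2}$.

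For a dense set of $H$, the commuting matrices $M_1,M_2$ have simple spectra. Eq. (3.12) and its analogue then give $[H-H_1,H-H_2]=0$, which forces $H_1=H_2$. Hence $\mu_j=\gamma_{\mathbb C^m,\eta_jB}$ with $B=2H_1$.

*In the general case we use induction on the dimension.* Suppose that every line of one support commutes with every line of the other. A common line is then orthogonal to all other support lines, and the remaining lines span orthogonal spaces $W_1,W_2$. This is the form (3.1).

Otherwise, put $\mathfrak k=\mathcal U_1\cap\mathcal U_2$. By eq. (3.11), $\operatorname{ad}_{M_2}$ preserves $\mathcal U_1$ and annihilates $\mathbb E_HP_1$. So it maps $\operatorname{supp}\mu_1$ into $\mathcal U_1$. Taking limits of means, and exchanging the indices, we get

$$
i[P,P']\in\mathfrak k\qquad(P\in\operatorname{supp}\mu_1,\ P'\in\operatorname{supp}\mu_2). \tag{3.13}
$$

By linearity, $\mathfrak k$ is a Lie algebra that is stable under $\operatorname{ad}_P$ for every $P$ in either support. For a noncommuting pair, the commutator (3.13) and its brackets with $P$ and $P'$ span $\mathfrak s$ of their plane. We may therefore choose a maximal subspace $V$ with $\dim V\ge2$ and $\mathfrak s(V)\subset\mathfrak k$.

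Every support line $P$ lies in $V$ or in $V^\perp$. If not, let $V'$ be the span of $V$ and $P$. As a real $\mathfrak s(V)$-module, $\mathfrak s(V')$ is the sum of $\mathfrak s(V)$, a trivial summand, and the irreducible off-diagonal block. For a suitable $Z\in\mathfrak s(V)$, the element $i[P,Z]\in\mathfrak k$ has a nonzero off-diagonal part. So $\mathfrak k$ contains the whole block, which generates $\mathfrak s(V')$. This contradicts maximality.

The event that both lines lie in $V$ is determined by $S_{12}$. Conditioning on it preserves independence and eq. (3.8), and the conditioned laws have $\mathcal U_j=\mathfrak s(V)$. By the first case they equal $\gamma_{V,\eta_jB}$. If both laws give mass to $V^\perp$, the induction hypothesis applies there in the same way. If only $\mu_j$ does, we take $W_j=V^\perp$. This proves eq. (3.1) for the pair.

**Step 6. Return to $N$ solitons.** Suppose that the incoming and outgoing orderings are independent. Two neighbours in any independent ordering appear in the opposite order in one of these two. By Steps 1-5, their meeting is either an equilibrium meeting or a translation (3.10), and both preserve independence. By induction, all orderings are independent.

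Take a soliton $j$ that is not fixed. Move it from its incoming place to the left end and, separately, to the right end. It meets every other soliton $l$ while $l$ still has its incoming law $\mu_l$.

Suppose that one of these meetings has $C\neq0$. Then $j$ takes two nonorthogonal values. Their difference, and hence their plane $V$, is the same in all orderings. In an equilibrium meeting such a law must lie in $W_j$, so the partner is orthogonal to $V$. In every other meeting the partner lies in $V$ and is fixed before and after. The solitons in $V$ thus form a group (T), orthogonal to all the others. We remove all such groups. Each remaining soliton that is not fixed forms an equilibrium pair with every other soliton.

Next, collect into a group (F) those remaining fixed solitons that fail to commute with some other fixed soliton. Any support line of a remaining soliton outside this group commutes with all fixed polarizations. It is therefore orthogonal to both members of every noncommuting pair, and so to the whole group.

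The solitons still left are pairwise in equilibrium. Split the support of each law into classes, two lines being in the same class if a chain of nonorthogonal support lines joins them. By eq. (3.1) for pairs, two classes of different solitons are either orthogonal or equal to the same $\mathbb P(V)$. In the latter case they carry Bingham laws with a common parameter $B$, which either law determines on $V$ up to a scalar matrix. The shared classes give the spaces $V_r$, and the unshared classes of soliton $j$ span $W_j$. These solitons form a group (E).

We have proved the following result.

**Theorem.** *Let $N,m\ge2$. Consider $N$ bright solitons with distinct velocities, or $N$ dark-bright solitons with distinct velocities that satisfy (2.2). Let the incoming polarizations be independent, with arbitrary laws. The following statements are equivalent.*

1. *The outgoing polarizations are independent.*
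2. *The polarizations are independent in all $N!$ orderings.*
3. *The solitons split into groups of the kinds (E), (F) and (T) that occupy mutually orthogonal subspaces of $\mathbb C^m$.*

Call a collision *statistically elastic* if it preserves the joint law of the polarizations. The theorem has two direct consequences.

**Corollary 1.** *Suppose that no soliton is fixed. Then the outgoing polarizations are independent if and only if the collision is statistically elastic, and this holds if and only if all $N$ laws have the form (3.1).*

Indeed, only groups (E) can occur, and an orthogonal union of such groups is again of kind (E).

**Corollary 2.** *Suppose that the support of one $\mu_j$ has at least three points and lies in no set $\mathbb P(V)\cup\mathbb P(V^\perp)$ with $0\ne V\ne\mathbb C^m$. Then the outgoing polarizations are independent if and only if*

$$
\mu_l(dP)\propto e^{\eta_l\operatorname{tr}BP}\,dP\quad\text{on }\mathbb P(\mathbb C^m),\qquad l=1,\dots,N, \tag{3.14}
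$$

*for one Hermitian matrix $B$.*

Here there can be only one group, and it is of kind (E). The choice $W_j=\mathbb C^m$ leaves no room for a second soliton, so $V_1=\mathbb C^m$. For $m=2$, any three support points satisfy the hypothesis, which gives the statement in Section 1.

We can now compare with earlier results. The proportionality condition of Ref. 4 is eq. (3.1) with a single one-dimensional space $V_1$ and all $\mu_j^0=0$. Mutually orthogonal polarizations correspond to all $\alpha_{jr}=0$. For $N=2$ and $\eta_1=\eta_2$, the invariance of the laws (3.14) is known from Ref. 10. Corollary 2 supplies the converse, for any $N$ and any amplitudes.

## 4. Discussions and Conclusions

We have classified the independent polarization ensembles that remain independent after a bright or dark-bright multi-soliton collision. The main step is that correlations created in one pair meeting cannot all be removed by the later meetings. This holds for every $N$, however close the velocities are.

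For the ordinary Manakov equation, the result limits polarization coding. Suppose that one channel uses a finite alphabet of three or more polarization states. Then no independent choice of polarizations in the other channels gives independent outputs. With two nonorthogonal states, independence is possible only if all other channels are fixed, in one of the $2^{N-1}$ ways given by eq. (3.2).

Condition (2.2) cannot be dropped in the dark-bright case. If $N=m=2$ and $\xi_1=\xi_2$, the meeting is $X_j\mapsto SX_jS^{-1}$, which keeps real polarizations real. The argument given for groups (E), with the orthogonal group in place of the unitary group, shows that independent uniform laws on the real lines are preserved. These laws are not on our list.

The theorem does not decide which purely deterministic groups (F) scatter elastically, since independence is automatic for them. It also leaves open the matrix **NLS** equation with polarization projectors of higher rank, because Steps 4-6 use rank one.
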